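# A short proof of the Datar–Mete–Song minimal slope conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xin Fu proved that a pair of Kähler classes is $J$-semistable if and only if its minimal birational slope equals its topological slope. We give a two-page proof. For the main implication, we compare a solution of the $J$-equation with a smooth Kähler form given by Yau's theorem, using the inequality $x+1/x\ge2$. An independent appendix shows that the existence theory of the $J$-equation can also be avoided.

## 1. Introduction

Manifolds are connected, and all modifications have a compact Kähler manifold as source. Let $\alpha,\beta$ be Kähler classes on a compact Kähler manifold $X$ of dimension $n$. For an irreducible analytic subvariety $Z$ of dimension $1\le d<n$, put
$$
\mu=n\frac{\alpha^{n-1}\cdot\beta}{\alpha^n},\qquad
\mu_Z=d\,\frac{\alpha^{d-1}\cdot\beta\cdot Z}{\alpha^d\cdot Z}.
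$$
The pair $(\alpha,\beta)$ is *semistable* if $\mu_Z\le\mu$ for all such $Z$. A *test class* is a big and nef class $L=\pi^*\alpha-[D]$, where $\pi:Y\to X$ is a modification and $D$ is an effective $\mathbb R$-divisor. Put
$$
\mu_L=n\frac{L^{n-1}\cdot\pi^*\beta}{L^n},\qquad \zeta_{\min}=\inf_L\mu_L .
$$

**Theorem** (Fu [F, Theorem 1]).

1. *If $(\alpha,\beta)$ is semistable, then $\mu_L\ge\mu$ for every test class $L$. Hence $\zeta_{\min}=\mu$.*
2. *If $(\alpha,\beta)$ is not semistable, then $\zeta_{\min}<\mu$.*

For $n=1$ this only says that $\deg L\le\deg\alpha$, so we assume $n\ge2$.

### Previous proofs

Datar, Mete and Song [DMS] conjectured the theorem. They proved it for surfaces, and proved (2) for rational classes on projective manifolds.

Fu's proof of (1) begins by perturbing $\beta$ and solving the $J$-equation with Song's criterion [S]. It then reduces to rational $D$ and forms a plurisubharmonic envelope with singularities along $D$. The masses of this envelope are computed with non-pluripolar products and compared using McCleerey's $C^{1,1}$ regularity theorem.

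Liu [Li] recovered (1), by a trace comparison, within his theory of weak solutions at the minimal slope. That theory identifies $\zeta_{\min}$ with a threshold for currents, using Hahn–Banach duality, Monge–Ampère equations on modifications and Bergman approximation.

### What is new

Sections 2 and 3 form the complete proof.

* For (1), we keep Fu's first step, for which Chen's earlier uniform criterion suffices. Everything after it is replaced by one application of Yau's theorem and one integration of smooth forms. There are no envelopes, singular currents, duality arguments or regularization theorems. The proof also gives an explicit gap: if $\pi_*D=\sum a_iZ_i$, then
$$
\mu_L\ \ge\ \mu+\frac n{\alpha^n}\sum_i a_i\,(\mu-\mu_{Z_i})\,\alpha^{n-1}\cdot Z_i. \tag{1.1}
$$
* For (2), we blow up a destabilizing subvariety, as in [F]. We treat all codimensions at once and need no normal bundle computation.

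The appendix is not needed for this proof. It shows that Chen's criterion is a convenience: a short induction on dimension gives (1) without solving any $J$-equation. To my knowledge this is also new.

Combining Yau's theorem with a pointwise trace inequality is an idea taken from Popovici [P]. The form $\Omega$ below is the cone form of Song and Weinkove [SW]. Related convexity arguments appear in [Co] and [Li]. The point here is that the two smooth metrics can be compared directly.

### Results used

Write $\operatorname{tr}_\omega\chi=n\,\chi\wedge\omega^{n-1}/\omega^n$.

**Yau's theorem** [Y]. On a compact Kähler $n$-fold, every smooth positive volume form is proportional to $\eta^n$ for some Kähler form $\eta$ in any given Kähler class.

**Chen's criterion** [C, Theorem 1.1]. Suppose that for some $\varepsilon>0$,
$$
\mu_Z\le\mu-(n-\dim Z)\,\varepsilon\quad\text{for all }Z\text{ as above}. \tag{U}
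$$
Then for each Kähler form $\chi\in\beta$ there is a Kähler form $\omega\in\alpha$ with $\operatorname{tr}_\omega\chi=\mu$.

We also use Hironaka's resolution theorems (see [BM]) and two standard facts.

* If $\pi$ is a finite composition of blow-ups with smooth centres, then $\pi^*\alpha-[E]$ is Kähler for some effective exceptional $\mathbb R$-divisor $E$.
* A closed positive current of bidimension $(d,d)$ supported on an irreducible $d$-dimensional subvariety $Z$ is a multiple of $[Z]$. This is the support theorem [D1, III.2].

## 2. The semistable case

**Lemma 1.** *Let $\omega>0$, $\eta>0$ and $\chi\ge0$ be $(1,1)$-forms at a point, and let $\langle\cdot,\cdot\rangle_\omega$ be the inner product induced by $\omega$. Then*
$$
\operatorname{tr}_\eta\chi+\langle\chi,\eta\rangle_\omega\ \ge\ 2\operatorname{tr}_\omega\chi, \tag{2.1}
$$
$$
\langle\chi,\eta\rangle_\omega\,\omega^n=n\,\eta\wedge\big((\operatorname{tr}_\omega\chi)\,\omega^{n-1}-(n-1)\,\chi\wedge\omega^{n-2}\big). \tag{2.2}
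$$

*Proof.* Choose an $\omega$-unitary frame in which $\eta$ is diagonal, with entries $\lambda_j>0$. Let $b_j\ge0$ be the diagonal entries of $\chi$. The two statements become
$$
\sum_j b_j(\lambda_j^{-1}+\lambda_j)\ge2\sum_j b_j,\qquad
\sum_j b_j\lambda_j=\sum_i\lambda_i\sum_jb_j-\sum_{i\ne j}\lambda_ib_j.\qquad\square
$$

**Proof of (1).** We prove (1.1), whose last term is nonnegative by semistability.

Replacing $\beta$ by $\beta+\varepsilon\alpha$ adds $n\varepsilon$ to $\mu$ and $(\dim Z)\varepsilon$ to $\mu_Z$, so the new pair satisfies (U). Both sides of (1.1) are continuous in $\beta$. We may therefore assume (U).

By Chen's criterion there are Kähler forms $\omega\in\alpha$ and $\chi\in\beta$ with $\operatorname{tr}_\omega\chi=\mu$. The form
$$
\Omega=n\big(\mu\,\omega^{n-1}-(n-1)\,\chi\wedge\omega^{n-2}\big)
$$
is closed. The definitions of the slopes give
$$
[\Omega]\cdot\alpha=\mu\,\alpha^n,\qquad [\Omega]\cdot Z_i=n(\mu-\mu_{Z_i})\,\alpha^{n-1}\cdot Z_i. \tag{2.3}
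$$

Pull $\omega,\chi,\Omega$ back to $Y$, keeping their names. Fix a Kähler form $\kappa$ on $Y$ with $\int_Y\kappa^n=1$. For $0<\delta<1$, the class $L_\delta=L+\delta[\kappa]$ is Kähler. By Yau's theorem it contains a Kähler form $\eta$ with
$$
\frac{\eta^n}{L_\delta^n}=(1-\delta)\frac{\omega^n}{\alpha^n}+\delta\kappa^n .
$$
On the dense open set where $\pi$ is a local biholomorphism, Lemma 1 gives
$$
(\operatorname{tr}_\eta\chi)\,\omega^n\ \ge\ 2\mu\,\omega^n-\eta\wedge\Omega .
$$
By continuity this holds on all of $Y$. Hence
$$
n\frac{L_\delta^{n-1}\cdot\pi^*\beta}{L_\delta^n}
=\int_Y(\operatorname{tr}_\eta\chi)\frac{\eta^n}{L_\delta^n}
\ \ge\ (1-\delta)\int_Y(\operatorname{tr}_\eta\chi)\frac{\omega^n}{\alpha^n}
\ \ge\ (1-\delta)\Big(2\mu-\frac{[\Omega]\cdot L_\delta}{\alpha^n}\Big).
$$
Let $\delta\to0$. Since $L^n>0$ and $L=\pi^*\alpha-[D]$, we obtain
$$
\mu_L\ \ge\ 2\mu-\frac{[\Omega]\cdot L}{\alpha^n}=\mu+\frac{[\Omega]\cdot D}{\alpha^n}.
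$$
By (2.3) and the projection formula, this is (1.1). Finally, $\alpha$ is itself a test class, so $\zeta_{\min}=\mu$. $\square$

## 3. The unstable case

**Proof of (2).** Choose $Z$ with $\mu_Z>\mu$, and put $d=\dim Z$ and $r=n-1-d$.

Let $\pi:Y\to X$ be a composition of blow-ups with smooth centres over $Z$ such that $\pi^{-1}(Z)$ is a divisor. Choose an effective exceptional $E$ with $\pi^*\alpha-[E]$ Kähler, and add to $E$ a small positive multiple of $\pi^{-1}(Z)$. This gives an effective $\mathbb R$-divisor $F$ such that
$$
A=\pi^*\alpha-[F]\ \text{ is Kähler},\qquad \pi(\operatorname{Supp}F)=Z .
$$
For $0<t<1$, the class
$$
L_t=\pi^*\alpha-t[F]=(1-t)\pi^*\alpha+tA
$$
is Kähler, so it is a test class.

Take Kähler forms $\kappa\in A$ and $\omega\in\alpha$. The support theorem gives
$$
\pi_*([F]\wedge\kappa^r)=v\,[Z] \tag{3.1}
$$
for a constant $v$. Some component of $F$ maps onto $Z$, and the restriction of $\pi^*\omega$ to it has rank $d$ at a general point. Thus $\int_F\kappa^r\wedge\pi^*\omega^d>0$, and $v>0$.

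Put $f(t)=\mu L_t^n-nL_t^{n-1}\cdot\pi^*\beta$. Then $f(0)=0$ and
$$
f'(t)=n\big((n-1)L_t^{n-2}\cdot\pi^*\beta-\mu L_t^{n-1}\big)\cdot F .
$$
Substitute $L_t=(1-t)\pi^*\alpha+tA$ and expand. A product of more than $d$ classes pulled back from $X$ vanishes on $F$, so every nonzero term contains at least $r$ factors $tA$. The terms with exactly $r$ such factors are computed by (3.1). Since $(n-1)\binom{n-2}{d-1}=d\binom{n-1}{d}$, we get
$$
f'(t)=nv\binom{n-1}{d}(\alpha^d\cdot Z)(\mu_Z-\mu)\,t^r+O(t^{r+1}).
$$
The leading coefficient is positive. For small $t>0$ we therefore have $f(t)>0$, that is, $\mu_{L_t}<\mu$. $\square$

This completes the proof of the theorem.

## Appendix. Avoiding the $J$-equation

We give a second proof of (1) that does not use Chen's criterion or any other existence theorem for the $J$-equation.

### A.1. An induction on dimension

For semipositive $(1,1)$-forms, write $\sigma\succeq\chi$ if at every point $\operatorname{tr}_{\sigma+\kappa}\chi\le1$ for all $\kappa>0$. For $\sigma>0$ this means $\operatorname{tr}_\sigma\chi\le1$. The condition is closed, convex in $\sigma$, and preserved by increasing $\sigma$ or decreasing $\chi$. In dimension $m$ it implies $\sigma^m\ge m\,\sigma^{m-1}\wedge\chi$.

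It is also preserved by pull-back under a holomorphic map $g$. Indeed, given $\kappa>0$ at a point of the source, choose $\kappa'>0$ with $g^*\kappa'\le\kappa$. Then $dg$ is a contraction from $g^*\sigma+\kappa$ to $\sigma+\kappa'$. So $g^*$ does not increase the length of covectors, and the trace of $\chi=\sum i\ell_j\wedge\bar\ell_j$ is $\sum|\ell_j|^2$.

Let $V$ be a compact Kähler $m$-fold with a smooth closed semipositive $(1,1)$-form $\chi$. For $\gamma\in H^{1,1}(V,\mathbb R)$ put
$$
P_V(\gamma)=\gamma^m-m\,\gamma^{m-1}\cdot[\chi],
$$
with $P_V=1$ if $m=0$.

Say that $\gamma$ *splits* if, on some modification $p:V'\to V$,
$$
p^*\gamma=[\sigma]+[E],
$$
where $\sigma\succeq p^*\chi$ is smooth and closed and $E$ is an effective $\mathbb R$-divisor. Say that $\gamma$ *splits universally* if $g^*\gamma$ splits on $(W,g^*\chi)$ for every holomorphic map $g:W\to V$ from a compact Kähler manifold. Both conditions are convex in $\gamma$, since any two modifications are dominated by a third.

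**Lemma 2.** *If $\gamma$ splits universally, then $P_V(\gamma)\ge0$.*

*Proof.* We use induction on $m$, the case $m=0$ being trivial. After a modification, $\gamma=[\sigma]+[E]$ as above. Write $E=\sum c_iE_i$, and let $g_i:W_i\to E_i\subset V$ be Kähler resolutions. Both $[\sigma]$ and $\gamma$ split universally, hence so does $\gamma_t=[\sigma]+t[E]$ for $0\le t\le1$. By induction,
$$
\frac{d}{dt}P_V(\gamma_t)=m\sum_i c_i\,P_{W_i}(g_i^*\gamma_t)\ge0 .
$$
Thus $P_V(\gamma)\ge P_V([\sigma])\ge0$. $\square$

**Lemma 3.** *If $\gamma$ is nef and $P_V(\gamma)>0$, then $\gamma$ splits.*

Lemma 3 is essentially due to Liu [Li]. We prove it in A.2.

**Second proof of (1).** As before, we may assume (U), so that $\sup_Z\mu_Z<\mu$. Suppose that $\mu_L<\mu$. Rescale $\beta$ so that $\mu>1$, while $\mu_L<1$ and all $\mu_Z<1$. Fix a Kähler form $\chi\in\beta$.

We claim that $\alpha$ splits universally. Let $g:W\to X$ have image $Z$. If $Z$ is a point, there is nothing to prove. Otherwise the pull-back of $\alpha$ splits on a Kähler resolution $Z'$ of $Z$:

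* If $Z\ne X$, this follows from Lemma 3, because $\mu_Z<1$.
* If $Z=X$, take $Z'=Y$. Then $L$ splits by Lemma 3, hence so does $\pi^*\alpha=L+[D]$.

Replace $Z'$ by the modification carrying the splitting. After a modification of $W$, the map $g$ lifts to a surjection onto $Z'$, and the splitting pulls back. This proves the claim.

Lemma 2 now gives $P_X(\alpha)\ge0$, that is, $\mu\le1$. This is a contradiction. $\square$

### A.2. Proof of Lemma 3

The methods are those of Lamari [La], Popovici [P] and Demailly [D2], as adapted to trace bounds in [Li]; see also [FLZZ]. We use two classical results [D3, §5]. In both, $\psi\not\equiv-\infty$ is plurisubharmonic near a closed ball $\overline B\subset\mathbb C^m$.

* **Hörmander's estimate.** Suppose $i\partial\bar\partial\psi\ge H$, with $H$ smooth and positive. For a $\bar\partial$-closed $(0,1)$-form $f$, the equation $\bar\partial v=f$ has a solution with $\int_B|v|^2e^{-\psi}\le\int_B|f|_H^2e^{-\psi}$, provided the right side is finite.
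* **Nadel's coherence theorem.** The holomorphic germs $h$ with $|h|^2e^{-\psi}$ locally integrable form a nonzero coherent ideal sheaf $\mathcal I(\psi)$. Any orthonormal basis of $\mathcal O(B)\cap L^2(e^{-\psi})$ generates it on $B$.

Assume $m\ge1$. After adding a small Kähler form, we may assume that $\chi$ is Kähler. Fix a smooth form $\theta\in\gamma$ and a number $a$ with
$$
m\,\gamma^{m-1}\cdot[\chi]/\gamma^m<a<1 .
$$
Let $\mathcal K$ be the convex set of smooth positive $(1,1)$-forms $\xi$, not necessarily closed, with $\operatorname{tr}_\xi\chi\le a$.

**Step 1. The weak closure of $\mathcal K$ contains a current $T=\theta+i\partial\bar\partial\varphi$.**

It suffices to find a net $\xi_\nu+i\partial\bar\partial u_\nu\to\theta$ with $\xi_\nu\in\mathcal K$ and $u_\nu$ smooth. For then the masses $\int\xi_\nu\wedge\chi^{m-1}$ converge, so $(\xi_\nu)$ has a weak cluster point $T$. It agrees with $\theta$ on closed test forms, and the $\partial\bar\partial$-lemma applies.

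If there is no such net, Hahn–Banach gives a smooth real $(m-1,m-1)$-form $S$ with
$$
\int(\xi+i\partial\bar\partial u)\wedge S\ \ge\ 1+\int\theta\wedge S\qquad(\xi\in\mathcal K,\ u\in C^\infty(V,\mathbb R)).
$$
This forces $\partial\bar\partial S=0$ and $S\ge0$. Add a small multiple of $\chi^{m-1}$ to make $S>0$. For small $\delta>0$ we still have
$$
\int\xi\wedge S>\int(\theta+\delta\chi)\wedge S\qquad(\xi\in\mathcal K), \tag{A.1}
$$
and the Kähler class $\gamma+\delta[\chi]$ still has slope less than $a$.

Use $\chi$ to identify real $(1,1)$-forms with Hermitian endomorphisms. Then $\xi\wedge S=\operatorname{tr}(Q^2\xi)\,dV$ for all $\xi$, with a smooth $Q>0$ and a smooth volume form $dV$. Rescale $Q$ and $dV$ pointwise so that $\operatorname{tr}Q=a$. The form $\omega=Q^{-1}$ then satisfies $\operatorname{tr}_\omega\chi=a$ and $\xi\wedge S=\langle\chi,\xi\rangle_\omega\,dV$.

By Yau's theorem, choose a Kähler form $\eta\in\gamma+\delta[\chi]$ with $\eta^m$ proportional to $dV$. The $dV$-mean of $\operatorname{tr}_\eta\chi$ is the slope of this class, so it is less than $a$. By (2.1),
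$$
\int(\theta+\delta\chi)\wedge S=\int\eta\wedge S\ge\int(2a-\operatorname{tr}_\eta\chi)\,dV\ge a\int dV=\int\omega\wedge S .
$$
Since $\omega\in\mathcal K$, this contradicts (A.1).

**Step 2. Local Bergman kernels keep the trace bound.**

Cover $V$ by finitely many coordinate balls $B_j$ such that, near $\overline B_j$, we have $\theta=i\partial\bar\partial\rho_j$ and the Euclidean form $e_j=i\partial\bar\partial|z|^2$ satisfies $\sqrt a\,\chi\le e_j\le\chi$. Put $u_j=\rho_j+\varphi$. For $k\ge1$, take an orthonormal basis $(h_\nu)_{\nu\ge0}$ of $\mathcal H_j=\mathcal O(B_j)\cap L^2(e^{-ku_j})$ and set
$$
K_j=\sum_\nu|h_\nu|^2=\sup_{\|h\|\le1}|h|^2,\qquad \varphi_j=\tfrac1k\log K_j-\rho_j .
$$
We claim that, where $K_j>0$,
$$
\theta_j:=\theta+i\partial\bar\partial\varphi_j>0\quad\text{and}\quad\operatorname{tr}_{\theta_j}\chi\le\sqrt a. \tag{A.2}
$$
Drop the index $j$. It suffices to show that $\frac1k i\partial\bar\partial\log K$ takes values in the closed convex set $\mathcal C=\{H>0:\operatorname{tr}_He\le a\}$.

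By Step 1 and convexity, the complex Hessians of the mollifications $u_\delta\downarrow u$ take values in $\mathcal C$. Their kernels decrease to $K$, by Montel's theorem and Fatou's lemma. Cauchy's estimates make this convergence locally smooth. So we may assume that $u$ is smooth, with $i\partial\bar\partial u\in\mathcal C$.

Fix a point of $B$ and translate it to $0$. Choose the basis so that $h_\nu(0)=0$ for $\nu\ge1$. Then $h_0(0)\ne0$, and $h_0$ is orthogonal to every element of $\mathcal H$ vanishing at $0$. At $0$,
$$
H:=i\partial\bar\partial\log K=|h_0|^{-2}\sum_{\nu\ge1}i\,dh_\nu\wedge d\bar h_\nu .
$$
For a linear function $\ell$, expand $\ell h_0$ in the basis. Cauchy–Schwarz gives $i\,d\ell\wedge d\bar\ell\le\|\ell h_0\|^2H$. Hence $H>0$ and $\operatorname{tr}_He\le\sum_q\|z_qh_0\|^2$.

The function $\bar z_qh_0$ is orthogonal to $\mathcal H$, since $\langle\bar z_qh_0,h\rangle=\langle h_0,z_qh\rangle=0$. It is therefore the solution of least norm of $\bar\partial v=h_0\,d\bar z_q$. By Hörmander's estimate,
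$$
\operatorname{tr}_He\le\sum_q\|\bar z_qh_0\|^2\le\frac1k\int_B(\operatorname{tr}_{i\partial\bar\partial u}e)\,|h_0|^2e^{-ku}\le\frac ak .
$$
This proves (A.2).

**Step 3. On compact subsets of $B_j\cap B_l$ we have $\varphi_l\le\varphi_j+C/k$, with $C$ independent of $k$.**

On a small ball $U\Subset B_j\cap B_l$, write $\rho_j-\rho_l=2\operatorname{Re}w$ with $w$ holomorphic. Take $\tau\in C_c^\infty(U)$ equal to $1$ near a smaller closed ball $U'$. For $h\in\mathcal H_l$, the function $\tilde h=he^{kw}$ satisfies $|\tilde h|^2e^{-ku_j}=|h|^2e^{-ku_l}$.

Given $x\in U'$, solve $\bar\partial v=\tilde h\,\bar\partial\tau$ on $B_j$ with the weight $ku_j+m\log|z-x|^2+|z|^2$. The pole forces $v(x)=0$. So $\tau\tilde h-v\in\mathcal H_j$ has value $\tilde h(x)$ at $x$ and norm at most $C'\|h\|$, with $C'$ independent of $k$ and $x$. Taking the supremum over $\|h\|\le1$ proves the assertion.

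**Step 4. Gluing.**

Choose open sets $U_j\Subset B_j$ and functions $\tau_j\in C_c^\infty(U_j)$ with $\max_j\tau_j\equiv1$ on $V$. Fix $\epsilon>0$ with $\epsilon\, i\partial\bar\partial\tau_j\ge-(1-\sqrt a)\chi$ for all $j$. By (A.2) we have $\theta_j\ge\chi$, and so
$$
\theta_j+\epsilon\, i\partial\bar\partial\tau_j\ \ge\ \sqrt a\,\theta_j\ \succeq\ \chi .
$$
By Step 3, we can fix $k$ so large that $\varphi_l\le\varphi_j+\epsilon/2$ on every $U_j\cap U_l$.

Outside the zero set of $\mathcal I(k\varphi)$, let $\Phi(x)$ be the regularized maximum [D1, I.5.18], with parameter $\epsilon/8$, of the numbers $(\varphi_j+\epsilon\tau_j)(x)$ for which $x\in U_j$. The index $j$ does not contribute where $\tau_j=0$, so $\Phi$ is smooth. Its complex Hessian dominates a convex combination of the Hessians of its arguments. Hence $\theta+i\partial\bar\partial\Phi\succeq\chi$.

Let $p:V'\to V$ be a modification with $\mathcal I(k\varphi)\mathcal O_{V'}=\mathcal O(-G)$, where $G$ is locally defined by a monomial $s$. The holomorphic functions $(h_\nu\circ p)/s$ have no common zero. The sum of their squared moduli converges locally uniformly, by the maximum principle on polydiscs, so it is smooth and positive. Thus each $\varphi_j\circ p-\frac1k\log|s|^2$ is smooth.

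The regularized maximum commutes with adding the same number to all its arguments, so $\Phi\circ p-\frac1k\log|s|^2$ is smooth too. The Poincaré–Lelong formula gives
$$
p^*\theta+i\partial\bar\partial(\Phi\circ p)=\sigma+\tfrac{2\pi}k[G],
$$
with $\sigma$ smooth and closed. We have $\sigma\succeq p^*\chi$ off $G$, hence everywhere by continuity. So $\gamma$ splits. $\square$

## References

[BM] E. Bierstone, P. Milman, *Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant*, Invent. Math. 128 (1997), 207–302.

[C] G. Chen, *The J-equation and the supercritical deformed Hermitian–Yang–Mills equation*, Invent. Math. 225 (2021), 529–602.

[Co] T. Collins, *Concave elliptic equations and generalized Khovanskii–Teissier inequalities*, arXiv:1903.10898.

[DMS] V. Datar, R. Mete, J. Song, *Minimal slopes and bubbling for complex Hessian equations*, arXiv:2312.03370.

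[D1] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, 2012.

[D2] J.-P. Demailly, *Regularization of closed positive currents and intersection theory*, J. Algebraic Geom. 1 (1992), 361–409.

[D3] J.-P. Demailly, *Analytic Methods in Algebraic Geometry*, International Press, 2012.

[F] X. Fu, *On the Datar–Mete–Song minimal slope conjecture*, arXiv:2608.01198.

[FLZZ] J. Fu, X. Li, D. Zhang, Z. Zhang, *On semistable Hessian type equations*, arXiv:2611.41861.

[La] A. Lamari, *Courants kählériens et surfaces compactes*, Ann. Inst. Fourier 49 (1999), 263–285.

[Li] J. Liu, *The J-equation at the birational minimal slope*, arXiv:2609.28411.

[P] D. Popovici, *Sufficient bigness criterion for differences of two nef classes*, Math. Ann. 364 (2016), 649–655.

[S] J. Song, *Nakai–Moishezon criterions for complex Hessian equations*, arXiv:2012.07956.

[SW] J. Song, B. Weinkove, *On the convergence and singularities of the J-flow with applications to the Mabuchi energy*, Comm. Pure Appl. Math. 61 (2008), 210–229.

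[Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978), 339–411.
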